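\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}_c}

\begin{document}

\title[Nonexistence of stable solutions: a short proof]{A short proof of the
nonexistence of stable solutions to quasilinear equations on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Liouville theorems of Monticelli, Punzo and Sciunzi
for stable solutions of $-\Delta_p u=V|u|^{\sigma-1}u$ on complete Riemannian
manifolds. It rests on one estimate for the gradient on the sets $\{|u|>k\}$. The
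same proof allows the factor $(\log R)^{-1}$ in their volume condition to be
replaced by any function tending to zero, which is optimal.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns stable solutions, of arbitrary sign, of
\begin{equation}\label{eq}
-\Delta_p u=V(x)|u|^{\sigma-1}u\qquad\text{in } M.
\end{equation}
Here $M$ is a connected, complete, non-compact Riemannian manifold with volume
measure $\mu$, and $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. The
standing assumptions are
\[
\sigma>p-1\ge1,\qquad V\in L^1_{\rm loc}(M),\qquad V>0\ \text{ a.e.}
\]
We write $r(x)$ for the distance from a fixed point, $B_R=\{r<R\}$, and
\begin{gather*}
q:=\sigma-p+1,\qquad \lambda:=\frac{\sigma}{p-1}>1,\qquad
\bar\gamma:=2\lambda-1+2\sqrt{\lambda(\lambda-1)},\\
\beta:=\frac{\bar\gamma+p-1}{q},\qquad
\alpha:=p(\beta+1)=p\,\frac{\sigma+\bar\gamma}{q}.
\end{gather*}

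For $M=\R^m$ and $V\equiv1$, stable solutions vanish when $m<\alpha$, that is,
when $\sigma$ is below the Joseph--Lundgren exponent. This is due to Farina
\cite{Fa} for $p=2$, and to Damascelli, Farina, Sciunzi and Valdinoci \cite{DFSV}
for $p>2$. Power weights in $\R^m$ are treated in \cite{LH}. On manifolds,
borderline volume conditions that exclude positive supersolutions were found in
\cite{GS,MMP}.

Combining these two lines of work, Monticelli, Punzo and Sciunzi
\cite[Theorems 2.5 and 2.6]{MPS} proved that \eqref{eq} has no nontrivial stable
solution under either of the following conditions. In both, $C,C_0,\theta$ are
positive constants, and the inequality is required for all $R>R_0$ and all
$\epsilon\in(0,\epsilon_0)$:
\begin{align}
\int_{B_R\setminus B_{R/2}}V^{-\beta+\epsilon}\,d\mu
&\le CR^{\alpha+C_0\epsilon}(\log R)^{-1};\tag{HP1}\\
\int_{B_R\setminus B_{R/2}}V^{-\beta+\epsilon}\,d\mu
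&\le CR^{\alpha+C_0\epsilon}(\log R)^{b}\,
e^{-\theta\epsilon\log\frac R2\log\log\frac R2},\quad b<\tfrac\theta q-1.\tag{HP2}
\end{align}
Their proof, the only one known to us, uses two a priori estimates and a
two-parameter family of cut-off functions with slowly decaying tails. Under (HP1)
it has two stages: the first estimate shows that
$\int_MV|u|^{\sigma+\bar\gamma}\,d\mu$ is finite, and the second shows that this
integral is zero. Condition (HP2) needs a further analysis of the tails.

Our purpose is to prove both theorems from one estimate, applied once. As in
\cite{Fa,DFSV,MPS}, we test the equation and the stability inequality with powers
of $u$ determined by an exponent $\gamma<\bar\gamma$. The resulting inequality
degenerates as $\gamma\to\bar\gamma$. However, if the powers are continued linearly
above a level $k$, it does not degenerate on the set $\{|u|>k\}$. Keeping $k$ fixed
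and estimating the gradient on this set alone, we gain a factor
$\bar\gamma-\gamma$, which in the application is of order $1/\log R$. This factor
makes the second stage unnecessary and improves the volume condition. The
truncation also makes the test functions admissible when $u$ is not locally
bounded.

The truncation itself is classical, see \cite{Se}, and it is applied to stable
solutions in \cite{LH}. It usually serves as an approximation, with $k\to\infty$;
what we add is the use of the extra positivity at a fixed level. Tying the
exponent to $1/\log R$ is an idea of \cite{GS}, also used in \cite{MMP,MPS}. Our
logarithmic cut-off is a version of the dyadic average in \cite[Section 2]{SX};
see also \cite{WX}. No result of these papers is used in the proofs.

Section \ref{sec:main} contains the statements and an example of optimality. The a
priori estimate is proved in Section \ref{sec:aux}, and the theorems are deduced
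from it in Section \ref{sec:proofs}.

\section{Statement of the main results}\label{sec:main}

Let $\Lip(M)$ be the space of compactly supported Lipschitz functions on $M$. We
use the notions of solution and of stability of \cite{MPS}.

\begin{defn}
A function $u\in W^{1,p}_{\rm loc}(M)\cap L^\sigma_{\rm loc}(M)$ is a \emph{weak
solution} of \eqref{eq} if, for all $\varphi\in\Lip(M)$,
\begin{equation}\label{weak}
\int_M|\nabla u|^{p-2}(\nabla u,\nabla\varphi)\,d\mu
=\int_MV|u|^{\sigma-1}u\,\varphi\,d\mu .
\end{equation}
The existence of the last integral, that is $V|u|^\sigma\in L^1_{\rm loc}(M)$, is
part of this requirement. The solution is \emph{stable} if, for all
$\varphi\in\Lip(M)$,
\begin{equation}\label{stable}
\sigma\int_MV|u|^{\sigma-1}\varphi^2\,d\mu\le
\int_M\Big\{|\nabla u|^{p-2}|\nabla\varphi|^2
+(p-2)|\nabla u|^{p-4}(\nabla u,\nabla\varphi)^2\Big\}\,d\mu .
\end{equation}
\end{defn}

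\begin{thm}\label{thm1}
Assume that there are $C_0,R_0,\epsilon_0>0$ and a function $\omega$, with
$\omega(R)\to0$ as $R\to\infty$, such that
\begin{equation}\label{H1}
\int_{B_R\setminus B_{R/2}}V^{-\beta+\epsilon}\,d\mu\le\omega(R)\,R^{\alpha+C_0\epsilon}
\qquad\text{for all } R>R_0,\ \epsilon\in(0,\epsilon_0).
\end{equation}
Then every stable solution of \eqref{eq} vanishes a.e.
\end{thm}

\begin{thm}\label{thm2}
Assume that, for one value of $\epsilon\in(0,1/p]$,
\begin{equation}\label{H2}
\liminf_{R\to\infty}R^{-\alpha+p\epsilon}
\int_{B_R\setminus B_{R/2}}V^{-\beta+\epsilon}\,d\mu=0 .
\end{equation}
Then every stable solution of \eqref{eq} vanishes a.e.
\end{thm}

These statements contain the two theorems of \cite{MPS}.

\begin{cor}
If {\rm(HP1)} holds, or if {\rm(HP2)} holds with an arbitrary $b\in\R$, then every
stable solution of \eqref{eq} vanishes a.e.
\end{cor}

Indeed, (HP1) is \eqref{H1} with $\omega(R)=C/\log R$. Under (HP2), fix
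$0<\epsilon<\min\{\epsilon_0,1/p\}$. The exponential factor equals
$(R/2)^{-\theta\epsilon\log\log(R/2)}$ and decays faster than any power of $R$, so
\eqref{H2} holds.

\begin{exe}
For no $p$ and $\sigma$ can $\omega$ be replaced by a constant in Theorem
\ref{thm1}. This is shown by the familiar singular solution; compare
\cite{CS,LH,Le}. The example plays no role in the proofs. On $\R^m$, with
$m=\lfloor p\rfloor+1$, let
\[
\tau=\frac{m-p}{\bar\gamma+p-1},\qquad u=|x|^{-\tau},\qquad
V=\bar\gamma\,\tau^p|x|^{q\tau-p}.
\]
Since $m-q\tau\beta=p$, the integral in \eqref{H1} is at most
$CR^{\alpha+(q\tau-p)\epsilon}$ for $0<\epsilon<1$. We have $(\tau+1)p<m$ and
$\tau\sigma<m$, so $u\in W^{1,p}_{\rm loc}\cap L^\sigma_{\rm loc}$, and in the
sense of distributions
\[
-\Delta_pu=\operatorname{div}\big(\tau^{p-1}|x|^{\tau\bar\gamma-m}x\big)=Vu^\sigma .
\]
Put $a=\tau(p-2)+p$, so that $m-a=\tau(\bar\gamma+1)>0$. By Hardy's inequality
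$\int|x|^{2-a}(\partial_r\varphi)^2\ge\frac{(m-a)^2}{4}\int|x|^{-a}\varphi^2$
and the identity $(\bar\gamma+1)^2=4\lambda\bar\gamma$, the right side of
\eqref{stable} is at least
\[
(p-1)\tau^{p-2}\int|x|^{2-a}(\partial_r\varphi)^2
\ge\sigma\bar\gamma\,\tau^p\int|x|^{-a}\varphi^2
=\sigma\int Vu^{\sigma-1}\varphi^2 .
\]
Hence $u$ is a nontrivial stable solution.
\end{exe}

\section{Auxiliary results}\label{sec:aux}

We first enlarge the class of test functions. Since
$|(\nabla u,\nabla\varphi)|\le|\nabla u||\nabla\varphi|$, stability gives
\begin{equation}\label{stable2}
\lambda\int_MV|u|^{\sigma-1}\varphi^2\,d\mu\le\int_M|\nabla u|^{p-2}|\nabla\varphi|^2\,d\mu .
\end{equation}

\begin{rem}\label{rem:test}
Let $\varphi\in W^{1,p}(M)$ have compact support. Approximate it, in $W^{1,p}$ and
a.e., by Lipschitz functions supported in a fixed compact set. Then
\eqref{stable2} holds for $\varphi$, by Fatou's lemma on the left and H\"older's
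inequality on the right. If $\varphi$ is bounded, the approximations can be taken
uniformly bounded, and \eqref{weak} holds for $\varphi$ by dominated convergence.
Finally, \eqref{weak} holds whenever $u\varphi\ge0$: apply it to
$\max\{-j,\min\{\varphi,j\}\}$ and let $j\to\infty$, using monotone convergence on
the right.
\end{rem}

\begin{prop}\label{prop}
Let $u$ be a stable solution of \eqref{eq}. There is $C=C(p,\sigma)$ such that
\begin{equation}\label{key}
k^{\bar\gamma-1}\int_{\{|u|>k\}}|\nabla u|^p\psi^\alpha\,d\mu\le
C\,\epsilon\int_MV^{-\beta+\epsilon}
\Big(\frac{|\nabla\psi|}{\epsilon}\Big)^{\alpha-p\epsilon}d\mu
\end{equation}
for all $k\in(0,1]$, $\epsilon\in(0,1/p]$ and $\psi\in\Lip(M)$ with $0\le\psi\le1$.
\end{prop}

\begin{proof}
All constants below depend only on $p$ and $\sigma$. Let
$\gamma=\bar\gamma-q\epsilon$. Since $q\epsilon<\lambda-1<\bar\gamma-1$, we have
$1<\gamma<\bar\gamma$. Set
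\[
\rho=\min\{|u|,k\}^{\gamma-1}\psi^\alpha,\qquad z=|u|\,\frac{|\nabla\psi|}{\psi},
\]
with the convention that $1/\psi=0$ where $\psi=0$, and
\begin{align*}
A&=\int_{\{|u|\le k\}}|\nabla u|^p\rho\,d\mu,
&P&=\int_MV|u|^{\sigma+1}\rho\,d\mu,\\
B&=\int_{\{|u|>k\}}|\nabla u|^p\rho\,d\mu,
&E&=\int_M\big(|\nabla u|^{p-1}z+|\nabla u|^{p-2}z^2\big)\rho\,d\mu .
\end{align*}
The integrals $A$, $B$, $E$ are finite, because $u\in W^{1,p}_{\rm loc}(M)$ and
$\alpha>2$. The left side of \eqref{key} is at most $B$.

\smallskip
\noindent\textbf{Step 1.} For $t\in\{\frac12,1\}$, the function $u\rho^t$ is the
product of a Lipschitz function of $u$ and of $\psi^{t\alpha}\in\Lip(M)$. So it
lies in $W^{1,p}(M)$, has compact support, and satisfies a.e.
\[
\nabla(u\rho^t)=\rho^t\Big[\big(1+t(\gamma-1)\chi_{\{|u|\le k\}}\big)\nabla u
+t\alpha\,u\,\frac{\nabla\psi}{\psi}\Big].
\]
By Remark \ref{rem:test} we may take $\varphi=u\rho^{1/2}$ in \eqref{stable2} and
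$\varphi=u\rho$ in \eqref{weak}. With $h:=(\gamma+1)^2/(4\gamma)\ge1$, this gives
\begin{align}
\lambda P&\le h\gamma A+B+CE,\label{a}\\
\gamma A+B&\le P+\alpha E.\label{b}
\end{align}
In particular $P$ is finite. Since $\lambda=(\bar\gamma+1)^2/(4\bar\gamma)$,
\[
\lambda-h=\frac{\bar\gamma-\gamma}{4}\Big(1-\frac1{\gamma\bar\gamma}\Big)
\ge\frac q4\Big(1-\frac1{\bar\gamma}\Big)\epsilon .
\]
Multiply \eqref{b} by $(\lambda+h)/2$ and add \eqref{a}. Using $h\ge1$ in the
coefficient of $B$, we find
\[
\frac{\lambda-h}{2}\,(\gamma A+P)+\frac{\lambda-1}{2}\,B\le CE .
\]
The second coefficient does not depend on $\epsilon$. Hence, for some $C_1\ge1$,
\begin{equation}\label{c}
B+\epsilon\,(A+B+P)\le C_1E .
\end{equation}

\smallskip
\noindent\textbf{Step 2.} We absorb $E$. For $y,z\ge0$ and $0<\eta\le1$,
\[
y^{p-1}z+y^{p-2}z^2\le\eta\,y^p+2^p\eta^{1-p}z^p,
\]
as is seen by separating the cases $z\le\eta y/2$ and $z>\eta y/2$. Taking
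$y=|\nabla u|$ and $\eta=\epsilon/C_1$, we deduce from \eqref{c} that
\begin{equation}\label{d}
B+\epsilon P\le\epsilon\int_MD\,|u|^p\psi^{-p}\rho\,d\mu,
\qquad\text{where } D:=\Big(\frac{2C_1|\nabla\psi|}{\epsilon}\Big)^p .
\end{equation}
At points where $D\le V|u|^q\psi^p$, the integrand is at most
$V|u|^{\sigma+1}\rho$. At the other points $|u|^q\psi^p<D/V$. As
$\gamma+p-1=q(\beta-\epsilon)$, $\alpha-p=p\beta$ and $\psi\le1$, the integrand
there is at most
\[
D\,|u|^{\gamma+p-1}\psi^{\alpha-p}\le D\,\big(|u|^q\psi^p\big)^{\beta-\epsilon}
\le D^{\beta+1-\epsilon}\,V^{-\beta+\epsilon}.
\]
Therefore the term $\epsilon P$ cancels in \eqref{d}, leaving
\[
B\le\epsilon\int_MD^{\beta+1-\epsilon}\,V^{-\beta+\epsilon}\,d\mu .
\]
Since $p(\beta+1-\epsilon)=\alpha-p\epsilon$, this yields \eqref{key} with
$C=(2C_1)^\alpha$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:proofs}

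Let $u$ be a stable solution. It suffices to find a sequence of pairs
$(\epsilon,\psi)$, with $\psi=1$ on balls that exhaust $M$, along which the right
side of \eqref{key} tends to zero. Indeed, then $\nabla u=0$ a.e.\ on $\{|u|>k\}$
for every $k\in(0,1]$. Like any Sobolev function, $u$ also has zero gradient
a.e.\ on $\{u=0\}$. So $\nabla u=0$ a.e.\ in $M$, and \eqref{weak} gives
$V|u|^{\sigma-1}u=0$, that is, $u=0$ a.e. The functions $\psi$ below have compact
support because $M$ is complete.

\begin{proof}[Proof of Theorem \ref{thm1}]
For large integers $n$, take
\[
\epsilon=\frac1n,\qquad \psi=\min\Big\{1,\Big(2-\frac{\log_2r}{n}\Big)^+\Big\}.
\]
Then $\psi=1$ on $B_{2^n}$ and $\psi=0$ outside $B_{2^{2n}}$. For $n<j\le2n$ we
have $|\nabla\psi|/\epsilon\le3\cdot2^{-j}$ a.e.\ on
$B_{2^j}\setminus B_{2^{j-1}}$. By \eqref{H1}, and since $j\epsilon\le2$, the right
side of \eqref{key} is at most
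\[
\frac{3^\alpha C}{n}\sum_{j=n+1}^{2n}
2^{-j(\alpha-p\epsilon)}\,\omega(2^j)\,2^{j(\alpha+C_0\epsilon)}
\le3^\alpha\,4^{p+C_0}\,C\max_{n<j\le2n}\omega(2^j),
\]
which tends to zero as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Keep $\epsilon$ fixed as in \eqref{H2}, and take $\psi=\min\{1,(2-2r/R)^+\}$. Then
$\psi=1$ on $B_{R/2}$, $\psi=0$ outside $B_R$, and $|\nabla\psi|\le2/R$. The right
side of \eqref{key} is at most
\[
C(p,\sigma,\epsilon)\,R^{-\alpha+p\epsilon}
\int_{B_R\setminus B_{R/2}}V^{-\beta+\epsilon}\,d\mu,
\]
which tends to zero along a sequence $R\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CS} X. Cabr\'e, M. Sanch\'on, \emph{Semi-stable and extremal solutions of
reaction equations involving the $p$-Laplacian}, Commun. Pure Appl. Anal.
\textbf{6} (2007), 43--67.

\bibitem{DFSV} L. Damascelli, A. Farina, B. Sciunzi, E. Valdinoci, \emph{Liouville
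results for $m$-Laplace equations of Lane--Emden--Fowler type}, Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 1099--1119.

\bibitem{Fa} A. Farina, \emph{On the classification of solutions of the
Lane--Emden equation on unbounded domains of $\R^N$}, J. Math. Pures Appl.
\textbf{87} (2007), 537--561.

\bibitem{GS} A. Grigor'yan, Y. Sun, \emph{On nonnegative solutions of the
inequality $\Delta u+u^\sigma\le0$ on Riemannian manifolds}, Comm. Pure Appl.
Math. \textbf{67} (2014), 1336--1352.

\bibitem{Le} P. Le, \emph{Sharp Liouville thresholds and endpoint rigidity for
finite Morse index solutions of the $p$-Laplace Lane--Emden equation},
arXiv:2610.02751.

\bibitem{LH} P. Le, V. Ho, \emph{Stable solutions to weighted quasilinear problems
of Lane--Emden type}, Electron. J. Differential Equations \textbf{2018}, No. 71,
1--11.

\bibitem{MMP} P. Mastrolia, D.D. Monticelli, F. Punzo, \emph{Nonexistence results
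for elliptic differential inequalities with a potential on Riemannian manifolds},
Calc. Var. Partial Differential Equations \textbf{54} (2015), 1345--1372.

\bibitem{MPS} D.D. Monticelli, F. Punzo, B. Sciunzi, \emph{Nonexistence of stable
solutions to quasilinear elliptic equations on Riemannian manifolds},
arXiv:1607.08470.

\bibitem{Se} J. Serrin, \emph{Local behavior of solutions of quasi-linear
equations}, Acta Math. \textbf{111} (1964), 247--302.

\bibitem{SX} Y. Sun, F. Xu, \emph{Liouville's theorems to quasilinear differential
inequalities involving gradient nonlinearity term on manifolds}, arXiv:2102.02073.

\bibitem{WX} Y. Wang, J. Xiao, \emph{A constructive approach to positive solutions
of $\Delta_pu+f(u,\nabla u)\le0$ on Riemannian manifolds}, Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 1497--1507.

\end{thebibliography}

\end{document}
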